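\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Exact range of the work fluctuation theorem for a randomly forced particle in an anharmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Work fluctuation theorem in a randomly forced anharmonic trap}
\institute{}
\pacs{05.40.-a}{Fluctuation phenomena, random processes, noise, and Brownian motion}

\abstract{We study the work injected by an Ornstein-Uhlenbeck force into overdamped Brownian particles in an anharmonic potential, in any dimension. We prove a large deviation principle for the steady state and determine exactly when the fluctuation theorem holds. The answer depends only on the strength of the force and on the stiffness of the potential at infinity. If the potential grows faster than quadratically, the theorem holds for all values of the work at every forcing amplitude. If it grows quadratically or more slowly, we give the thresholds and the anomalous slopes of the asymmetry function in closed form. We also obtain an optimal validity condition that does not involve the potential, and a master curve shared at strong forcing by all traps with the same finite, nonzero asymptotic stiffness.}

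\begin{document}
\maketitle

\section{Introduction}

The fluctuation theorem (FT) compares the probabilities that a driven system absorbs and returns a given amount of energy \cite{ecm,gc,kurchan,ls}. For the work $W_\tau$ received during a time $\tau$, in a steady state at bath temperature $T$, it reads
\begin{equation}\label{FT}
\ln\frac{P(W_\tau=W)}{P(W_\tau=-W)}=\frac{W}{k_BT}+o(\tau),
\end{equation}
with $W$ of order $\tau$. In an unbounded phase space this can fail, because the energy stored at the ends of the time interval may itself be of order $\tau$ \cite{farago,vzc}. Gomez-Solano, Bellon, Petrosyan and Ciliberto \cite{source} tested eq.~(\ref{FT}) on a trapped colloid and on a cantilever, both driven by a Gaussian random force. They concluded that its validity is governed by the relative excess variance $\alpha=\langle x^2\rangle/\langle x^2\rangle_{eq}-1$. The FT was observed for $\alpha\lesssim1$, and the deviations at large $\alpha$ collapsed onto a master curve.

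These experiments are now well understood through linear models. Sabhapandit solved the oscillator driven by white noise and found the threshold $\alpha=1/3$ \cite{sabha}. Pal and Sabhapandit solved the harmonic trap and the free massive particle under coloured forcing \cite{pal,pal2}. The linear tails of the rate function have been analysed further for harmonic networks \cite{jps} and for a harmonically confined active particle \cite{semeraro23}. The FT is recovered if a suitable boundary term is added to the work \cite{verley}.

Much less is known for nonlinear systems. Spectral methods give the symmetry on a limited range of fluctuations \cite{rbt,raquepas}. A full large deviation principle was recently proved for the entropy production of diffusions \cite{fullLDP}, but that quantity differs from the work by precisely the unbounded boundary term that causes the violations. For the work itself, simulations in a steep trap at strong forcing gave a slope set by an effective temperature instead of $T$ \cite{semeraro21}. The effect of anharmonicity on the linear tails is raised as an open problem, for a related model, in \cite{carollo}. It is therefore natural to ask what replaces the criterion $\alpha\lesssim1$ when the trap is not harmonic.

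Here we answer this question for the dynamics of the colloidal experiment of \cite{source}. The potential may have any shape in a bounded region, including several wells, and no small parameter is used.

\section{Colloidal particle in an anharmonic trap}

Let $x\in\mathbb R^N$ be the coordinates of one or several overdamped particles, with drag coefficient $\gamma$, in a smooth potential $U\ge0$. Each coordinate feels an independent Ornstein-Uhlenbeck force of variance $\sigma^2$ and correlation time $\tau_0$. In units where $k_BT=\gamma=\tau_0=1$,
\begin{equation}\label{model}
\begin{split}
dx&=(f-\nabla U)\,dt+\sqrt2\,dB,\\
df&=-f\,dt+\sqrt{2\theta}\,dB',
\end{split}
\end{equation}
where $B,B'$ are independent Brownian motions and $\theta=\sigma^2\tau_0/(\gamma k_BT)$. The work is $w_\tau=\int_0^\tau f\cdot dx$, for which the It\^o and Stratonovich rules agree. We assume throughout that, as $|x|\to\infty$,
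\begin{equation}\label{conf}
x\cdot\nabla U/|x|\to\infty,\qquad \Delta U=o(|\nabla U|^2).
\end{equation}
The first condition excludes explosion. We distinguish three classes of traps by their asymptotic stiffness $\kappa$:
\begin{itemize}
\item \emph{soft}, $\kappa=0$: the Hessian $\nabla^2U$ tends to zero;
\item \emph{asymptotically harmonic}, $0<\kappa<\infty$: $\nabla U=\kappa x+o(|x|)$;
\item \emph{stiff}, $\kappa=\infty$: $x\cdot\nabla U/|x|^2\to\infty$.
\end{itemize}
Tails $|x|^p$ with $1<p<2$, $p=2$ and $p>2$ fall in the three classes respectively. Pair forces that are bounded, with bounded derivatives, may be added in the last two.

The asymmetry function per unit time is
\begin{equation}\label{rho}
\rho(w)=\lim_{\epsilon\to0}\lim_{\tau\to\infty}\frac1\tau\ln\frac{P(|w_\tau/\tau-w|<\epsilon)}{P(|w_\tau/\tau+w|<\epsilon)},
\end{equation}
with $P$ the steady state law. The FT is the statement $\rho(w)=w$.

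For finite $\kappa$ we set
\begin{equation}\label{defs}
\begin{gathered}
a=\frac{\theta}{(1+\kappa)^2},\qquad \nu=\sqrt{1+4a\lambda(1-\lambda)},\\
y=\frac{2\lambda}{1+\nu}.
\end{gathered}
\end{equation}
Let $J_0$ be the open interval of $\lambda$ on which $\nu>0$. There $y$ increases from $y_-$ to $y_+$, where $y_\pm=1\pm\sqrt{1+1/a}$, and $\lambda=y(1+ay)/(1+ay^2)$. Let $y_c$ be the positive root of $ay(1+\kappa+\kappa y)=1$, and define
\begin{equation}\label{J}
J=(\lambda_-,\lambda_+)=\{\lambda\in J_0:\ |y|<y_c\}.
\end{equation}
For a stiff trap we put $J=J_0=\mathbb R$.

\medskip\noindent\textbf{Main result.} \emph{Let $U$ belong to one of the three classes and let $\theta>0$. There is an analytic, strictly convex function $\Lambda$ on $J_0$, with $\Lambda(0)=0$ and $\Lambda(\lambda)=\Lambda(1-\lambda)$, such that in the steady state $w_\tau/\tau$ obeys a large deviation principle on $\mathbb R$ with the finite rate function}
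\begin{equation}\label{I}
I(w)=\sup_{\lambda\in J}\,[-\lambda w-\Lambda(\lambda)].
\end{equation}

The function $\Lambda$ depends on the whole potential, whereas $J$ depends only on $\kappa$ and $\theta$. We have $\rho(w)=I(-w)-I(w)$, and the mean power is $\bar w=-\Lambda'(0)>0$. The consequences for the FT are the following.

(a) In a stiff trap, $\rho(w)=w$ for all $w$ and all $\theta$.

(b) For finite $\kappa$, $\rho(w)=w$ for all $w$ if and only if
\begin{equation}\label{full}
\kappa<1\quad\text{and}\quad\theta\le\frac{(1-\kappa^2)^2}{(3+\kappa)(1+3\kappa)}.
\end{equation}
Otherwise
\begin{equation}\label{slope}
\rho(w)=\min(1,2\lambda_+)\,w\quad\text{for }|w|\le|\Lambda'(\lambda_+)|.
\end{equation}
For larger $w$ one has $\rho(w)<w$, and $\rho(w)/w\to\lambda_++\lambda_-<1$ as $w\to\infty$.

(c) For finite $\kappa$, the FT holds on the whole range $|w|\le\bar w$ if and only if
\begin{equation}\label{mean}
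\theta\le\frac{(1+\kappa)^2}{1+2\kappa}.
\end{equation}

(d) If $\theta\le1$, the FT holds for $|w|<\bar w$ in every potential obeying (\ref{conf}), even outside the three classes. The constant $1$ is optimal.

For an exactly harmonic trap, $\alpha=\theta/(1+\kappa)$ and the ends of $J$ are the singularities found in \cite{pal}. That case is not new. For the colloid of \cite{source}, $\kappa=25/3$ and eq.~(\ref{mean}) reads $\alpha\le0.53$. This is consistent with the FT being observed at $\alpha=0.51$ and violated at $\alpha=1.84$. By (a), however, adding any positive quartic term removes the violation at every amplitude. Likewise, the effective temperature found numerically in \cite{semeraro21} for $U\propto|x|^{10}$ cannot persist in the steady state as $\tau\to\infty$.

We first derive (a)--(c) from eq.~(\ref{I}). Statement (d) is proved together with the soft case. If $J=J_0$, the substitution $\lambda\to1-\lambda$ gives $I(-w)=I(w)+w$, which proves (a). For finite $\kappa$ we have $|y_-|<y_+$, so $J=J_0$ means $y_c\ge y_+$. Since $ay_+^2=2ay_++1$, this reads
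\[
(1+3\kappa)\big(a+\sqrt{a^2+a}\,\big)\le1-\kappa,
\]
which is eq.~(\ref{full}).

Suppose now that $J\ne J_0$. Then $\lambda_++\lambda_-<1$. This is clear if only the right end of $J_0$ is cut off. If both ends are cut off, the sum equals $2ay_c^2/(1+ay_c^2)$, and $y_c<|y_-|<a^{-1/2}$.

Let $\hat\lambda(w)$ maximize $-\lambda w-\Lambda(\lambda)$ over the closure of $J_0$, and let $\Pi$ be the projection onto $[\lambda_-,\lambda_+]$. By symmetry $\hat\lambda(-w)=1-\hat\lambda(w)$, so
\[
\rho'(w)=\Pi(1-\hat\lambda)+\Pi(\hat\lambda).
\]
As $w$ grows from $0$, $\hat\lambda$ decreases from $1/2$ to the left end of $J_0$. Hence $\rho'=\min(1,2\lambda_+)$ until $\hat\lambda$ reaches $\min(\lambda_+,1-\lambda_+)$, which happens at $w=|\Lambda'(\lambda_+)|$. Afterwards $\rho'=\lambda_++\max(\hat\lambda,\lambda_-)<1$. This proves (b). Finally $\bar w=\Lambda'(1)$, so the FT extends to $\bar w$ exactly when $\lambda_+\ge1$, that is when $y_c\ge1$. This is (c).

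\section{Generating function of the work}

This section reduces the main result to the construction of certain weights and paths. Write $z=(x,f)$, $D=\mathrm{diag}(1,\theta)$, $F=(f,0)$ and $b=(f-\nabla U,-f)$. The semigroup $P^\lambda_tg(z)=\mathbb E_z[e^{-\lambda w_t}g(z_t)]$ has generator
\[
L_\lambda=(\nabla-\lambda F)\cdot D(\nabla-\lambda F)+b\cdot(\nabla-\lambda F).
\]
To a smooth function $\psi$ we associate
\begin{equation}\label{H}
\begin{gathered}
q=\nabla\psi-\lambda F,\qquad v=b+2Dq,\\
H=q\cdot Dq+b\cdot q.
\end{gathered}
\end{equation}
Since $\mathrm{div}(DF)=0$, the operator $L^\psi=e^{-\psi}L_\lambda e^{\psi}$ is
\begin{equation}\label{conj}
\begin{split}
L^\psi g={}&\nabla\cdot D\nabla g+\tfrac12\big[v\cdot\nabla g+\mathrm{div}(vg)\big]\\
&+\big(H-\tfrac12\mathrm{div}\,b\big)g.
\end{split}
\end{equation}
We also set
\[
E=U+\frac{|f|^2}{2\theta},\qquad V=1+|\nabla U-f|^2+\frac{|f|^2}{\theta}.
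\]
The function $V$ is comparable to $1+|\nabla U|^2+|f|^2$ and tends to infinity. A quantity is called $o(V)$ if its modulus is at most $\epsilon V+C_\epsilon$ for every $\epsilon>0$. By (\ref{conf}), $\mathrm{div}\,b=o(V)$.

We call the weight $\psi$ \emph{admissible at} $\lambda$ if, for some $\delta,C>0$,
\begin{equation}\label{adm}
|\nabla\psi|^2\le CV,\qquad H\le-\delta V+C.
\end{equation}
The next three sections give such a weight for each $\lambda\in J_0$. They also give a weight $\psi_0$, admissible at $0$, with $e^{-\psi_0}\in L^2$. All $L^2$ norms refer to Lebesgue measure.

\emph{Principal eigenvalue.} The approach in this step is close to that of \cite{rbt,raquepas}. Let $\psi$ be admissible, and let $\mathcal V$ be the space of functions $g$ with $\nabla g$ and $\sqrt Vg$ in $L^2$. The bracket in (\ref{conj}) is antisymmetric and $|v|^2\le CV$. Hence the form of $-L^\psi$ is bounded on $\mathcal V$, and its real part is at least $\delta'\|g\|_{\mathcal V}^2-C\|g\|^2$ with $\delta'>0$. The form is thus closed and sectorial. Since $\mathcal V$ embeds compactly in $L^2$, $L^\psi$ generates an analytic semigroup of compact operators \cite{kato}.

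This semigroup is $e^{-\psi}P_t^\lambda e^\psi$. Indeed, the two agree under Dirichlet conditions on a ball. The radius can then be sent to infinity, on one side by density of $C_c^\infty$ in $\mathcal V$ and on the other by monotone convergence.

The kernel of the semigroup is strictly positive. By Jentzsch's theorem \cite{schaefer} it has a simple dominant eigenvalue $e^{t\Lambda(\lambda)}$, with positive left and right eigenfunctions. So for any closed ball $K$,
\[
e^{-t\Lambda(\lambda)}\int_KP_t^\lambda1_K\,dz
\]
has a positive limit. It follows that $\Lambda$ is independent of $\psi$ and, by H\"older's inequality, convex. The parabolic Harnack inequality \cite{moser} bounds $P_t^\lambda1_K(z)$, for $z\in K$, between multiples of this integral at times $t-1$ and $t+1$. Therefore
\begin{equation}\label{pinned}
\frac1t\ln P_t^\lambda1_K(z)\to\Lambda(\lambda)\quad\text{uniformly on }K.
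\end{equation}
For fixed $\psi$ the form is a polynomial in $\lambda$ with coefficients bounded on $\mathcal V$. The simple dominant eigenvalue is therefore analytic in $\lambda$ \cite{kato}.

At $\lambda=0$ the positive function $e^{-\psi_0}$ is invariant, so $\Lambda(0)=0$. The left eigenfunction multiplied by $e^{-\psi_0}$ is integrable and stationary. After normalization it is the steady state density $\mu$, which is unique by ellipticity. In particular
\begin{equation}\label{mu}
\mu\,e^{\psi_0}\in L^2
\end{equation}
for every such $\psi_0$.

\emph{Symmetry.} For $\psi=E/2$ one finds $v=(1-2\lambda)F$ and $H=(\lambda-\frac12)^2|f|^2-\frac14(V-1)$. Thus $\lambda\to1-\lambda$ transposes the operator (\ref{conj}), on every ball, and hence transposes its kernel. This gives $\Lambda(\lambda)=\Lambda(1-\lambda)$.

At $\lambda=1/2$ this weight is admissible, and the form of $-L_{1/2}$ in $L^2(e^{-E}dz)$ is
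\[
\int e^{-E}\big(|\nabla_xg-fg/2|^2+\theta|\nabla_fg|^2\big)\,dz .
\]
It vanishes on no positive function, so $\Lambda(1/2)<0$. An analytic convex function that is not affine is strictly convex.

\emph{Upper bound.} Suppose that there are weights $\psi_1,\psi_2$ admissible at $\lambda$, and a weight $\psi_0$ as above, such that
\begin{equation}\label{crit}
\psi_1\le\psi_0+C,\quad e^{-\psi_2}\in L^2,\quad|\psi_1-\psi_2|\le CV.
\end{equation}
We claim that, for all large $\tau$,
\begin{equation}\label{free}
\langle e^{-\lambda w_\tau}\rangle\le C\,e^{\tau\Lambda(\lambda)}.
\end{equation}
Put $\psi(t)=\psi_2+(t/t_0)(\psi_1-\psi_2)$ and $g_t=e^{-\psi(t)}P_t^\lambda1$ for $0\le t\le t_0$. Since $H$ is convex in $\nabla\psi$, the bound (\ref{adm}) holds uniformly in $t$. Working first on a ball, eq.~(\ref{conj}) gives
\[
\frac12\frac{d}{dt}\|g_t\|^2\le\int\Big(H-\frac{\mathrm{div}\,b}2+\frac{\psi_2-\psi_1}{t_0}\Big)g_t^2\,dz .
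\]
For $t_0$ large the expression in parentheses is bounded above, independently of the ball. As $g_0\in L^2$, we get $g_{t_0}\in L^2$. Now $\langle e^{-\lambda w_\tau}\rangle$ is the scalar product of $\mu e^{\psi_1}$ with $\exp[(\tau-t_0)L^{\psi_1}]g_{t_0}$, and $\mu e^{\psi_1}\in L^2$ by (\ref{mu}). This proves (\ref{free}).

If (\ref{crit}) can be met for every $\lambda\in J$, Chernoff's inequality gives the large deviation upper bound with the rate (\ref{I}).

\emph{Lower bound.} Let $w=-\Lambda'(\lambda)$ with $\lambda\in J$. Equation~(\ref{pinned}) and the tilting argument of the G\"artner-Ellis theorem \cite{dz} give, for every $\epsilon>0$ and uniformly in $z\in K$,
\begin{equation}\label{low}
P_z\big(|w_t/t-w|<\epsilon,\ z_t\in K\big)\ge e^{-tI(w)-o(t)}.
\end{equation}
This settles the lower bound on the interval $-\Lambda'(J)$.

Values of $w$ outside this interval are produced by brief, large excursions, as is known for linear systems \cite{farago,semeraro23}. The action and the work of a path $\varphi=(\varphi_x,\varphi_f)$ are
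\[
S=\frac14\int|D^{-1/2}(\dot\varphi-b(\varphi))|^2dt,\qquad W=\int\varphi_f\cdot\dot\varphi_x\,dt.
\]
An \emph{excursion} is a family of continuous, piecewise smooth paths, indexed by $R\to\infty$. The paths start at a fixed point, have duration $1\le t_R=o(R)$, and satisfy
\[
\int\big(|\dot\varphi|^2+|b(\varphi)|^2\big)dt=O(R),\qquad S=(s+o(1))R
\]
with $s>0$. We use two types, each with a constant $\omega\neq0$:
\begin{itemize}
\item an \emph{initial} excursion ends at a fixed point, and its work, counted from a chosen instant onwards, is $(\omega+o(1))R$;
\item a \emph{final} excursion ends anywhere, and its total work is $(\omega+o(1))R$.
\end{itemize}
We call $\pi=-s/\omega$ the \emph{price} of the excursion.

We now show that, for finite $\kappa$, the lower bound holds for all $w$ as soon as there are excursions with prices arbitrarily close to $\lambda_+$ and to $\lambda_-$. In both classes with finite $\kappa$ we have, for every $\epsilon>0$,
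\begin{equation}\label{reg}
|b(z+\xi)-b(z)|\le\epsilon|b(z)|+C_\epsilon(1+|\xi|).
\end{equation}
Start from a point of $K$ and let $\mathbb Q$ be the law of $\varphi+\xi$, where $d\xi=-\xi\,dt+\sqrt{2D}\,(dB,dB')$. The second moments of $\xi$ are bounded uniformly in time. By Girsanov's formula and (\ref{reg}), the relative entropy of $\mathbb Q$ with respect to the law of (\ref{model}) is
\[
\frac14\,\mathbb E_{\mathbb Q}\!\int|D^{-1/2}(\dot\varphi-\xi-b(\varphi+\xi))|^2dt=sR+o(R).
\]
Under $\mathbb Q$ the work differs from $W$ by $O(\sqrt{Rt_R}+t_R)=o(R)$ in $L^1$, by the Cauchy-Schwarz inequality and the It\^o isometry. Given $\eta>0$, an initial excursion ends in $K$ with $\mathbb Q$-probability at least $1-\eta$, provided $K$ is a large enough ball centred at the origin.

We apply the inequality $-\ln P(\mathcal A)\le(\text{entropy}+\ln2)/\mathbb Q(\mathcal A)$. It shows that the true dynamics delivers the work $\omega R+o(R)$, and returns to $K$ when required, with probability at least
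\[
\exp\Big[-\frac{sR+o(R)}{1-2\eta}\Big].
\]

Let $w$ lie below the interval $-\Lambda'(J)$. Choose $\lambda\in J$ and put $w_1=-\Lambda'(\lambda)$. Take an excursion with $\pi$ near $\lambda_+$, and set $R=\tau(w-w_1)/\omega$. An initial excursion is run first. By stationarity it may begin before time $0$, so that the counting of work begins at $0$. A final excursion is run last. During the remaining time $\tau-o(\tau)$ we use (\ref{low}) at $w_1$. By the Markov property, the exponential cost of $w_\tau/\tau\approx w$ is at most
\[
-\lambda w_1-\Lambda(\lambda)+\frac{\pi\,(w_1-w)}{1-2\eta}.
\]
Let $\eta\to0$, $\pi\to\lambda_+$ and $\lambda\to\lambda_+$. Since $w_1$ stays bounded, the limit is at most $I(w)$. Values of $w$ above the interval are treated in the same way with $\lambda_-$, and its end points follow by continuity of $I$.

\section{Stiff trap}

For any real $\lambda$ and $0<c<1$, take
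\[
\psi=c\,(E-f\cdot x)+\lambda\,f\cdot x .
\]
Then $q=\big(c(\nabla U-f),\ cf/\theta+(\lambda-c)x\big)$, and
\[
H=-c(1-c)(V-1)+O(|f||x|+|x|^2).
\]
In a stiff trap $|x|=o(|\nabla U|)$. The remainder is therefore $o(V)$, and $\psi$ is admissible at every $\lambda$. Moreover $U/|x|^2\to\infty$, so $\psi=(c+o(1))E$ at infinity. The conditions (\ref{crit}) hold with $c=1/2$ for $\psi_1=\psi_2$ and $c=3/4$ for $\psi_0$. This gives the upper bound with $J=\mathbb R$.

It remains to see that $\Lambda'$ takes every real value, so that (\ref{low}) covers all $w$. Smooth loops in a plane $(x_i,f_i)$ produce arbitrary work. By the support theorem \cite{sv}, for any $M$ the event that $w_1>M$ and $z_1$ is interior to $K$ has positive probability from every $z\in K$. So does the event with $w_1<-M$. These probabilities are lower semicontinuous in $z$, so they have a minimum $m>0$ on $K$. Iterating gives $\Lambda(\lambda)\ge M|\lambda|+\ln m$. Hence $\Lambda$ is superlinear, and the proof for stiff traps is complete.

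\section{Soft trap}

For $\lambda\in J_0$, the equation $a(\lambda-c)^2=c(1-c)$ has the roots
\begin{equation}\label{roots}
c_\pm=\frac{1+2a\lambda\pm\nu}{2(1+a)},\qquad0\le c_-<c_+\le1 .
\end{equation}
In this section $a=\theta$, and $J$ is the interval (\ref{J}) for $\kappa=0$.

The upper bound uses only (\ref{conf}). Take $\psi=cU+|f|^2/(4\theta)$. Completing the square and applying the Cauchy-Schwarz inequality,
\begin{align*}
H&=\big|(c-\tfrac12)(\nabla U-f)+(c-\lambda)f\big|^2-\tfrac14(V-1)\\
&\le\big[\theta(\lambda-c)^2-c(1-c)\big](V-1).
\end{align*}
So $\psi$ is admissible for $c_-<c<c_+$. Also $e^{-\psi}\in L^2$, because $U$ is superlinear. At $\lambda=0$, every $c\in(0,1/(1+\theta))$ gives a weight $\psi_0$.

We can therefore meet (\ref{crit}), with $\psi_1=\psi_2$, whenever $c_-<1/(1+\theta)$. This inequality is $\theta y<1$. Since $y_c=1/\theta$ and $y_->-1/\theta$, it defines exactly $J$. The left end of $J$ is that of $J_0$. So is the right end if $\theta\le1/3$, while
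\[
\lambda_+=\frac2{1+\theta}\qquad\text{for }\theta>\frac13 .
\]
These are the values found in \cite{sabha} for the oscillator driven by white noise, with $\theta$ in place of $\alpha$.

This already proves (d). If $\theta\le1$, then $J\supset(0,1)$. For any $U$ obeying (\ref{conf}), the bounds (\ref{free}) and (\ref{low}) then match at every $w=-\Lambda'(\lambda)$ with $0<\lambda<1$, that is for $|w|<\bar w$. The symmetry of $\Lambda$ gives $\rho(w)=w$ there. Optimality follows from (b) and (c) at $\kappa=0$.

To construct excursions in a soft trap, fix a point $x_0$ outside a ball beyond which $x\cdot\nabla U>|x|$. The ascending gradient line through $x_0$ goes to infinity. A \emph{leg} $(p,r)$ follows this line between $x_0$ and the level $U=R$, with
\[
\dot x=p\,\nabla U,\qquad f=r\,\nabla U .
\]
It goes up if $p>0$ and down if $p<0$. Along a leg, $|\nabla U|^2dt=|dU|/|p|$. Since $|\nabla U|\to\infty$, its duration is $o(R)$. Since $\nabla^2U\to0$, we have $|\dot f|=o(|\nabla U|)$. Hence
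\begin{equation}\label{leg}
\frac SR\to\frac{(p+1-r)^2+r^2/\theta}{4|p|},\qquad\frac WR\to r\,\mathrm{sgn}\,p .
\end{equation}
We join an upward leg to a downward one by changing $f$ linearly during a unit time at fixed $x$. This does no work and has action $O(|\nabla U|^2)$. The latter is $o(R)$, because $d|\nabla U|^2/dU\to0$ along the line. The result is an initial excursion.

First take the legs $(n,nr_0)$ and $(-n,-nr_0)$, with $r_0=\mp(1+1/\theta)^{-1/2}$, and count the work of both. Equation~(\ref{leg}) gives $s=n(1-r_0)+1/(2n)$ and $\omega=2nr_0$. As $n\to\infty$ the price tends to $\frac12(1\pm\sqrt{1+1/\theta})$, which are the two ends of $J_0$.

For $\theta>1/3$, take instead the legs
\[
\Big(1,\ \frac{2\theta}{1+\theta}\Big),\qquad\Big(-\frac{1+\theta}{3\theta-1},\ \frac{2\theta}{3\theta-1}\Big),
\]
and count only the work of the second. Then
\[
s=\frac1{1+\theta}+\frac1{3\theta-1},\qquad\omega=-\frac{2\theta}{3\theta-1},
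\]
and the price is $2/(1+\theta)$. Both ends of $J$ are thus reached for every $\theta$, which completes the soft case.

\section{Asymptotically harmonic trap}

Write $\nabla U=\kappa x+h(x)$ with $h=o(|x|)$. A superscript $0$ will denote a quantity computed with $h=0$. Introduce the quadratic forms
\[
E^0=\frac{\kappa|x|^2}2+\frac{|f|^2}{2\theta},\qquad G=\frac{\kappa\,x\cdot f-|f|^2/2}{1+\kappa},
\]
together with $\Psi=E^0-G$ and the weights
\[
\psi^c=c\,\Psi+\lambda G .
\]
With $A=\kappa x-f$ and $e=(\lambda-c)/(1+\kappa)$, one finds $q=(cA-ef,\ cf/\theta+eA)$. The terms in $A\cdot f$ cancel in $H^0$, leaving
\begin{equation}\label{H0}
H^0=\big[a(\lambda-c)^2-c(1-c)\big]\big(|A|^2+|f|^2/\theta\big).
\end{equation}
Here $V$ is comparable to $1+|z|^2$, and $H-H^0=-h\cdot q_x=o(V)$. So $\psi^c$ is admissible for $c_-<c<c_+$, with $c_\pm$ given by (\ref{roots}).

Define $\Omega_y=\Psi+y(G+aE^0)$. Substituting (\ref{roots}) gives
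\begin{equation}\label{Om}
\begin{split}
\psi^{c_+}&=\frac{1+\nu}{2(1+a)}\,\Omega_y,\\
\frac{\Psi}{1+a}-\psi^{c_-}&=\frac{1+\nu}{2(1+a)}\,\Omega_{-y}.
\end{split}
\end{equation}
In each plane $(x_i,f_i)$, the Hessian of $\Omega_y$ has determinant
\[
\frac\kappa\theta(1+a)\big[1+(1+\kappa)ay-\kappa ay^2\big].
\]
Thus $\Omega_0=\Psi$ is positive definite. Both $\Omega_y$ and $\Omega_{-y}$ remain so for $|y|<y_c$, and $\Omega_{-y_c}$ has a null vector $z_*\ne0$.

For $\lambda\in J$, both forms in (\ref{Om}) are therefore positive definite. Take $\psi_1=\psi^c$ with $c$ just above $c_-$, and $\psi_2=\psi^c$ with $c$ just below $c_+$. Take $\psi_0=c_0\Psi$ with $c_0$ just below $1/(1+a)$. These weights satisfy (\ref{crit}), which gives the upper bound.

The excursions come from the linear field $v^0$ attached to $\psi^{c_\pm}$. In each plane its matrix is
\begin{equation}\label{M}
M=\begin{pmatrix}\kappa(2c-1)&1-2c-2e\\2\theta\kappa e&2c-1-2\theta e\end{pmatrix}.
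\end{equation}
For $c=c_\pm$ it has determinant $\kappa$ and trace $\pm(1+\kappa)\nu$. If $\nu>0$, the orbits therefore emerge from the origin for $c_+$ and converge to it for $c_-$, at an exponential rate. If $\nu=0$, they are periodic.

Along an orbit the action density is $q\cdot Dq$, which equals $q\cdot v^0-H^0$. Since $H^0=0$,
\begin{equation}\label{HJ}
S^0+\lambda W=\psi(\text{end})-\psi(\text{start}).
\end{equation}
An end $\lambda$ of $J$ is of one of three kinds.

If $\nu=0$, eq.~(\ref{HJ}) gives $S^0+\lambda W=0$ over one period of a nonzero orbit. Also $S^0>0$, since the damped flow $b^0$ has no such orbit. Repeat the period many times and join it to the origin by two fixed segments. The ratio $-S^0/W$ then tends to $\lambda$.

If $\nu>0$ and $y=y_c$, first reach $z_*$ from the origin along the orbit attached to $\lambda=0$ and $c=1/(1+a)$, without counting the work. The action of this part is $\Psi(z_*)/(1+a)>0$. Then return to the origin along the orbit attached to $\lambda$ and $c_-$, counting the work. By (\ref{HJ}) and the second line of (\ref{Om}), the whole path has $S^0+\lambda W=0$.

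If $\nu>0$ and $y=-y_c$, go from the origin to $z_*$ along the orbit attached to $\lambda$ and $c_+$, and stop there. The first line of (\ref{Om}) gives $S^0+\lambda W=0$. Again $S^0>0$, since no orbit of $b^0$ emerges from the origin.

In the last two cases, cut the infinite tails and join them linearly to the origin. This changes $S^0$ and $W$ arbitrarily little. Finally multiply each path by $\sqrt R$. Its work becomes $RW$ and, because $h=o(|x|)$, its true action is $RS^0+o(R)$. We obtain excursions, initial in the first two cases and final in the third, with prices as close as we wish to $\lambda$. This completes the proof of the main result.

\section{Fluctuation relations far from equilibrium}

We now show that the master curve of \cite{source} survives anharmonicity, and compute it. Fix an asymptotically harmonic trap and let $\theta\to\infty$. We claim that, for $\ell>-(1+\kappa)^2/4$,
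\begin{equation}\label{Lstar}
\Lambda(\ell/\theta)\to\frac N2\Big[1+\kappa-\sqrt{(1+\kappa)^2+4\ell}\,\Big].
\end{equation}
Take $\lambda=\ell/\theta$ and $\psi=\psi^{c_-}$. Then
\[
L^\psi=\nabla\cdot D\nabla+v\cdot\nabla+\Lambda^0-h\cdot q_x,
\]
where $\Lambda^0=\nabla\cdot D\nabla\psi=N(1+\kappa)(1-\nu)/2$ is the harmonic eigenvalue of \cite{pal}. It tends to the right side of (\ref{Lstar}).

Let $\mathbb Q$ now be the diffusion with drift $v=v^0-(h,0)$, and put $X_t=\int_0^th\cdot q_x\,dt'$. By (\ref{pinned}), $\Lambda-\Lambda^0$ is the exponential growth rate of $\mathbb E_{\mathbb Q}[e^{-X_t};z_t\in K]$. Both $c_-$ and $e$ are $O(1/\theta)$. In the variable $\tilde z=z/\sqrt\theta$ we therefore have, for every $\epsilon>0$,
\[
|h\cdot q_x|\le\epsilon|\tilde z|^2+C_\epsilon/\theta .
\]
The process $\tilde z$ has diffusion matrix $\mathrm{diag}(1/\theta,1)$. Its drift is $M\tilde z$ plus a term bounded by $\epsilon|\tilde z|+C_\epsilon/\sqrt\theta$. The matrix (\ref{M}) converges to a stable matrix $M_*$.

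Choose $\Sigma>0$ with $M_*^T\Sigma+\Sigma M_*=-2\,\mathrm{Id}$. For small $\epsilon$ and large $\theta$, the generator of $\mathbb Q$ applied to $\exp(\epsilon\,\tilde z\cdot\Sigma\tilde z)$ gives at most $\epsilon(C-|\tilde z|^2)$ times that function, with $C$ independent of $\epsilon$ and $\theta$. Hence $\mathbb E_{\mathbb Q}\,e^{\pm X_t}$ grows at a rate at most $C\epsilon+C_\epsilon/\theta$. The same bound shows that $\mathbb Q(z_t\in K)\ge1/2$ at all times, for a fixed starting point and $K$ large. By the Cauchy-Schwarz inequality,
\[
\tfrac14\le\mathbb E_{\mathbb Q}[e^{-X_t};z_t\in K]\;\mathbb E_{\mathbb Q}\,e^{X_t}.
\]
Thus $|\Lambda-\Lambda^0|\le C\epsilon+C_\epsilon/\theta$, which proves (\ref{Lstar}).

In the same limit $ay_c\to1/(1+\kappa)$ and $ay_-\to-1/2$. It follows that $\theta\lambda_+\to2+\kappa$. Likewise $\theta\lambda_-$ tends to $-(1+\kappa)^2/4$ if $\kappa\le1$, and to $-\kappa$ if $\kappa\ge1$. The functions maximized in (\ref{I}) are concave, so their suprema converge too. Near the ends of $J$ one bounds them by extrapolating chords between interior points.

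Evaluating the limiting supremum, we obtain $\rho(\theta Nw)/N\to\rho_\kappa(w)$, where for $w\ge0$
\begin{equation}\label{master}
\rho_\kappa(w)=\begin{cases}
2(2+\kappa)w,&w\le w_a,\\[2pt]
1+(2+\kappa)w-\dfrac{[(1+\kappa)w-1]^2}{4w},&w_a\le w\le w_b,\\[6pt]
2+2w,&w\ge w_b.
\end{cases}
\end{equation}
Here $w_a=1/(3+\kappa)$. The second crossover is at $w_b=1/(\kappa-1)$ if $\kappa>1$, and $w_b=\infty$ otherwise. As $\kappa\to0$, the first two branches become $4w$ and $\frac74w+\frac32-\frac1{4w}$. This is Farago's white noise curve \cite{farago}, with which the cantilever data were compared in \cite{source}.

\section{Conclusions}

For overdamped particles driven by an Ornstein-Uhlenbeck force, the validity of the steady state FT is decided by the forcing strength $\theta$ and by the stiffness $\kappa$ of the trap at infinity. The core of the potential enters the rate function, but not the thresholds (\ref{full}) and (\ref{mean}) or the limiting slopes of the asymmetry function. The criterion $\alpha\lesssim1$ reflects the quadratic tails of the traps in which it was observed. With stiffer tails the FT holds at every amplitude, and for $\theta\le1$ it holds up to the mean power in any potential obeying (\ref{conf}). At strong forcing, all asymptotically harmonic traps with the same $\kappa$ share the master curve (\ref{master}).

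These results concern the limit $\tau\to\infty$. They do not estimate the time needed to reach it, which we expect to be long for weak anharmonicity. Inertia and non-Gaussian forcing are not covered.

\end{document}
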